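\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title{A short proof that squares of subcubic planar graphs are $7$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen, and independently Hartke, Jahanbekam, and Thomas, proved Wegner's conjecture that seven colors suffice for the square of a subcubic planar graph. We give a short proof from Brooks' Theorem and the Four Color Theorem. An extremal choice of a vertex set replaces both the induction of the first proof and the computer search of the second.
\bigskip

\noindent\emph{Mathematics Subject Classification}: Primary 05C15; Secondary 05C10.

\noindent\emph{Keywords}: square of a graph, subcubic planar graph, Wegner's conjecture, vertex partition.
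\end{abstract}

\section{Introduction}

The \emph{square} $G^2$ of a graph $G$ is obtained from $G$ by joining every two vertices that have a common neighbor. The main problem on coloring squares of planar graphs dates from 1977.

\begin{conj}[Wegner~\cite{Wegner}]
If $G$ is planar and has maximum degree $\Delta$, then $\chi(G^2)$ is at most $7$ for $\Delta\le3$, at most $\Delta+5$ for $4\le\Delta\le7$, and at most $\lfloor 3\Delta/2\rfloor+1$ for $\Delta\ge8$.
\end{conj}

We give a new proof of the case $\Delta\le 3$, in which $G$ is called \emph{subcubic}.

\begin{thm}[\cite{HJT,Thomassen}]\label{main}
Every subcubic planar graph has a $7$-colorable square.
\end{thm}

Seven colors can be necessary. In the triangular prism, subdivide an edge that lies in no triangle; the square of the resulting graph is $K_7$.

We know of two earlier proofs. Hartke, Jahanbekam, and Thomas~\cite{HJT} use discharging with 31 reducible configurations, whose verification took about three months of processor time. Thomassen~\cite{Thomassen} splits the vertices into a blue set, which needs three colors, and a red set, which induces a planar subgraph of $G^2$ and so needs four. He observed that Brooks' Theorem and the Four Color Theorem would finish the proof quickly if no blue vertex had two blue neighbors, every red vertex had a red neighbor, and there were no red path on four vertices. His conjecture that $3$-connected cubic graphs have such partitions was disproved by Bellitto et al.~\cite{BKMWY}. His actual proof uses a different decomposition theorem, which has nine hypotheses and a long inductive proof with deeply nested cases.

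Bar\'at and Bl\'azsik~\cite{BB} have recently studied relaxed versions of Thomassen's partitions by starting from an extremal coloring. For list coloring, Cranston and Kim~\cite{CK} showed that lists of size $8$ suffice for squares of subcubic planar graphs, and Kim, Lian, Nakamoto, and Ozeki~\cite{KLNO} showed that size $7$ suffices when there is no $5$-cycle. Cranston's survey~\cite{Cranston} gives further background.

The division $7=3+4$, and the use of the following two theorems for the two parts, are Thomassen's ideas. These theorems are the only coloring results that we assume.
\begin{itemize}
\item \emph{Brooks' Theorem}~\cite{Brooks}: a subcubic graph that contains no $K_4$ is $3$-colorable.
\item \emph{The Four Color Theorem}~\cite{AH,RSST}: a loopless planar graph is $4$-colorable.
\end{itemize}
Our departure is that the red part of $G^2$ need not be planar. A red path $v_1v_2v_3v_4$ along a face makes $v_1v_3$ cross $v_2v_4$, but the crossing disappears if $v_1$ and $v_4$ are identified. With this freedom, a suitable red set can be found by maximizing a simple weight.

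Section~\ref{sec:minimal} contains two lemmas on minimal counterexamples. We choose the partition in Section~\ref{sec:partition} and color it in Section~\ref{sec:coloring}. Section~\ref{sec:future} mentions two remaining questions. Graphs are finite and simple, except that the auxiliary graph in Section~\ref{sec:coloring} may have parallel edges.

\section{Minimal counterexamples and reducible configurations}\label{sec:minimal}

From now on, $G$ is a counterexample to Theorem~\ref{main} with as few vertices as possible, drawn in the plane. The first lemma and the idea of its proof come from~\cite{HJT}. We include the argument for completeness.

\begin{lem}\label{cubic}
The graph $G$ is cubic and $3$-edge-connected.
\end{lem}

\begin{proof}
Clearly $G$ is connected. If $v$ has degree at most $2$, delete $v$ and make its neighbors adjacent. A $7$-coloring of the square of this smaller graph is proper on $G^2-v$, and it extends to $v$, which has at most six neighbors in $G^2$. Hence $G$ is cubic.

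Suppose that a smallest edge cut has $k\le2$ edges $x_iy_i$, with sides $X\ni x_i$ and $Y\ni y_i$. Both sides are connected. The $2k$ ends are distinct, since the third edge at a common end would form a smaller cut. If $k=2$, add the edge $x_1x_2$ to $G[X]$ if it is absent; it can be drawn along a path through $Y$. Color the square of the graph on $X$ with seven colors. Then color each $y_i$ differently from the other ends of the cut and from the two neighbors of $x_i$ in $X$, which excludes at most five colors. Do the same with $X$ and $Y$ exchanged. In both colorings the $2k$ ends have distinct colors, so after renaming colors the two colorings agree on these ends. Their union is a proper coloring of $G^2$.
\end{proof}

We use Lemma~\ref{cubic} in the following form.
\begin{itemize}
\item[$(*)$] If a face of a $2$-connected subgraph of $G$ has vertices of $G$ in its interior, then at least three edges join these vertices to the boundary of that face.
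\end{itemize}
Also, every face of $G$ is bounded by a cycle, and every path with two edges lies on exactly one face.

Part (a) of the next lemma covers three of the configurations in~\cite{HJT}. We check them by hand.

\begin{lem}\label{short}
\begin{enumerate}[(a)]
\item No triangle shares exactly one edge with a cycle of length at most $5$.
\item Every $5$-cycle bounds a face. In particular, no path with two edges lies on two $5$-cycles.
\item Every $5$-cycle has five distinct neighbors outside it.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $tx_1x_2$ is such a triangle and $x_1\cdots x_k$ is such a cycle, with $k$ smallest. Let $S=\{t,x_1,\dots,x_k\}$. No vertex of $S$ has two neighbors outside $S$, so a $7$-coloring of $(G-S)^2$ is proper on $G^2-S$. Let $A(v)$ be the set of colors that it leaves available at $v\in S$. Counting colored vertices within distance $2$ gives
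\[
|A(x_1)|,|A(x_2)|\ge5,\qquad |A(t)|\ge4,\qquad |A(x_3)|,|A(x_k)|\ge3,
\]
and $|A(x_4)|\ge2$ if $k=5$. If $k\le4$, color $x_3,\dots,x_k,t,x_1,x_2$ greedily.

Let $k=5$. By the choice of $k$, the third neighbor $y$ of $t$ is outside $S$. If $y$ is adjacent to $x_4$, then $S\cup\{y\}$ spans a subdivision of $K_4$ in which no face is incident with all three subdividing vertices $x_3,x_5,y$. By $(*)$, $G$ then has only seven vertices, which is impossible. So $t$ and $x_4$ are nonadjacent in $G^2$.

Shrink $A(x_2)$ to five colors. When we color greedily in the order $x_4,x_3,x_5,t,x_1,x_2$, only the last step can fail. It succeeds if the earlier vertices repeat a color or use a color outside $A(x_2)$. If $A(x_4)$ and $A(t)$ share a color, give it to both $x_4$ and $t$. Otherwise their union contains a color $\alpha\notin A(x_2)$. Give $\alpha$ to $x_4$ if $\alpha\in A(x_4)$, and otherwise give it to $t$ in its turn, unless it has already been used.

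(b) By (a), a $5$-cycle has no chord. Only five edges leave it, so by $(*)$ one of its sides is empty.

(c) An outside vertex adjacent to two consecutive vertices of the cycle contradicts (a). One adjacent to two nonconsecutive vertices gives a second $5$-cycle that contradicts (b).
\end{proof}

\section{Partitioning}\label{sec:partition}

Given $R\subseteq V(G)$, call the vertices of $R$ \emph{red} and the others \emph{blue}. A red vertex is \emph{isolated}, a \emph{leaf}, or \emph{inner} if it has no, one, or at least two red neighbors, respectively. A blue vertex is \emph{bare} if it has no red neighbor and \emph{free} if it has exactly one. Let $e(R)$ be the number of edges of $G[R]$, and put
\[
\psi(R)=|R|-e(R)-2\cdot\#\{\text{isolated vertices}\}-\#\{\text{bare vertices}\}.
\]
A set that maximizes $\psi$ is \emph{optimal}. The following rules are immediate from the definition.
\begin{enumerate}[(W1)]
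\item Adding a blue vertex that has $d\ge1$ red neighbors, $i$ of them isolated, changes $\psi$ by at least $1-d+2i$. Adding a bare vertex does not decrease $\psi$.
\item Deleting a red vertex that has $d\ge1$ red neighbors, $\ell$ of them leaves, and $p$ free neighbors changes $\psi$ by $d-1-2\ell-p$.
\end{enumerate}

We first find an optimal set with very small components, and then enlarge it twice.

\begin{lem}\label{start}
There is an optimal set $R_0$ with the following properties.
\begin{enumerate}[(a)]
\item No vertex is bare, and no isolated vertex has a free neighbor.
\item Every red component is a path on at most three vertices. Each one with three vertices lies on a $5$-cycle whose other two vertices are free. We call these $5$-cycles \emph{special}.
\item Each of the five outside neighbors of a special cycle is blue. Its other two neighbors, called \emph{anchors}, are red and lie on no special cycle.
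\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal M$ consist of the optimal sets for which $|R|-e(R)$ is largest. By (W1), every $R\in\mathcal M$ satisfies (a). By (W1) and (W2), we stay in $\mathcal M$ when we add a free vertex, and when we delete a leaf that has an inner neighbor and no free neighbor. Moreover,
\begin{equation}\label{noinner}
\text{for $R\in\mathcal M$, no red vertex has two inner neighbors.}
\end{equation}
Indeed, such a vertex has $d=2$, $\ell=0$, $p\le1$ or $d=3$, $\ell\le1$, $p=0$ in (W2). Deleting it would increase $|R|-e(R)$ without decreasing $\psi$. We show that every smallest set $R\in\mathcal M$ satisfies (b) and (c).

Let $s$ be an inner vertex. By \eqref{noinner}, it is adjacent to a leaf. Since $R$ is smallest, every leaf adjacent to $s$ has a free neighbor, and adding that neighbor makes the leaf inner. Hence, by \eqref{noinner}, all red neighbors of $s$ are leaves, and
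\begin{equation}\label{adjacent}
\text{free neighbors of two different leaves at $s$ are adjacent,}
\end{equation}
as otherwise we could add both. Three leaves at $s$ would give two $5$-cycles that contradict Lemma~\ref{short}(b). This proves (b).

Let $C=x_1\cdots x_5$ be special, with $x_1,x_2,x_3$ red, and let $y_i$ be the outside neighbor of $x_i$. The $y_i$ are blue, and they are distinct by Lemma~\ref{short}(c). As $y_1$ is not adjacent to $x_4$, it is not free, by \eqref{adjacent}. So we may add $x_4$ and then delete $x_1$. The result is another smallest member of $\mathcal M$ in which $C$ is special, now with red path $x_2x_3x_4$. Thus we can \emph{rotate} the red path to any position on $C$.

Suppose that $y_5$ is free in $R$. Adding $y_5$ and deleting $x_1$ again gives a smallest member of $\mathcal M$. In this set $x_2x_3$ is a component, and by (a) the vertex $y_5$ is a leaf of another component with at least three vertices. Its neighbor $x_5$ is free. By \eqref{adjacent}, one of $x_1,x_4$ is a free neighbor of that other component. This is impossible, since $x_1$ and $x_4$ have the red neighbors $x_2$ and $x_3$. So $y_5$ is neither bare nor free in $R$, and its two neighbors outside $C$ are red. By rotation, the same holds for every $y_i$.

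Finally, let $C'$ be another special cycle. Each of its vertices is on its red path or is a free neighbor of that path, so $C'$ contains no $x_i$ and no $y_i$. Hence $C$ stays special when we rotate $C'$, and so its anchors stay red. Every vertex of $C'$ is blue in some rotation, so no anchor of $C$ is on $C'$.
\end{proof}

Fix $R_0$, together with its special cycles and anchors. Call a set \emph{saturated} if it is optimal and every blue vertex has at most one blue neighbor. A red component is a \emph{small tree} if it is an edge with zero or more leaves attached, and the ends of each of its paths on four vertices are at distance $3$ in $G$ and are not anchors.

\begin{lem}\label{saturate}
There is a saturated set $R_1\supseteq R_0$ such that four vertices of each special cycle form a red component, and every other red component is an isolated vertex or a small tree.
\end{lem}

\begin{proof}
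No vertex is bare for $R_0$, so the components of $G-R_0$ are paths and cycles, and their vertices of degree $2$ are exactly the free vertices. We choose an independent set $L$ of free vertices that meets every three-vertex path of $G-R_0$.

On a path component, take every third vertex, in a residue class that avoids both ends. On a cycle component whose length is divisible by $3$, also take every third vertex.

Let $z_1\cdots z_n$ be any other cycle component, with indices modulo $n$, and let $t_i$ be the red neighbor of $z_i$. The red component of $t_i$ is an edge: an isolated vertex has no free neighbor, and the free neighbors of a three-vertex component lie on a path component of $G-R_0$, by Lemma~\ref{start}(c). Call $i$ \emph{bad} if $t_{i-1}$ is adjacent to $t_{i+1}$, and \emph{good} otherwise. If $i$ and $i+2$ were both bad, then $t_{i-1}=t_{i+3}$, and the path $z_{i+1}t_{i+1}t_{i-1}$ would lie on two $5$-cycles. So at least one of $i$ and $i+2$ is good.

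We go around the cycle taking vertices in steps of length $3$, except for one or two steps from $z_{i-1}$ to $z_{i+1}$ over a good index $i$. If $n\equiv2\pmod3$, one short step suffices. If $n\equiv1\pmod3$, we make short steps over two good indices $i$ and $i+2$ if there are such indices. If there are none, then good and bad alternate under $i\mapsto i+2$. This is impossible for odd $n$, and also for $n=4$, where $i$ and $i+2$ have the same status. So $n\ge10$, and we make short steps over two good indices $i$ and $i+8$.

Put $R_1=R_0\cup L$. This set is optimal by (W1), and hence saturated. Each vertex of $L$ is a leaf attached to a component of $G[R_0]$ that has at least two vertices. The two free vertices of a special cycle are the middle vertices of a four-vertex path component of $G-R_0$, so exactly one of them is in $L$. Its red path has no other free neighbor, so it grows into a path on four vertices of the cycle.

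Any other red path on four vertices has both ends in $L$, so its ends are nonadjacent and are not anchors. A common neighbor of its ends would lie in $G-R_0$. It would therefore be the middle vertex $z_i$ of a short step, with $i$ bad, contrary to our choice.
\end{proof}

Call a red vertex \emph{loose} if it is isolated, or if it is a leaf whose red neighbor has two inner neighbors.

\begin{lem}\label{loose}
Every saturated set has the following properties.
\begin{enumerate}[(a)]
\item Every inner vertex is adjacent to a leaf.
\item If a blue vertex has a loose neighbor, then its other two neighbors are red and not loose.
\end{enumerate}
\end{lem}

\begin{proof}
No vertex is free, so (a) follows from (W2).

For (b), let $v$ be blue with a loose neighbor $w$. Add $v$, and if $w$ was a leaf, delete its former red neighbor $s$. Apart from its effect on isolated vertices, adding $v$ costs $1$ if $v$ has a blue neighbor and $2$ otherwise. We gain $2$ from $w$, either because $w$ is no longer isolated or by (W2) applied to $s$. So $v$ has no blue neighbor.

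If $v$ has a second loose neighbor $w'$, we gain more, which contradicts optimality. This is clear if $w'$ was isolated. Otherwise delete its former red neighbor $s'$, which differs from $s$. At that moment $s'$ has at least two red neighbors. None of them is a leaf, since $w'$ is adjacent to $v$ and each of the others keeps the neighbor given by (a). The only possible blue neighbor of $s'$ is $s$, which is not free. So this deletion gains at least $1$.
\end{proof}

A \emph{comb} is a red component that is a tree whose inner vertices form a path $s_0s_1\cdots s_{m+1}$ with $m\ge1$, where every $s_i$ is adjacent to a leaf and $s_{m+1}$ has only two red neighbors.

\begin{lem}\label{final}
There is a saturated set $R$ with the following properties.
\begin{enumerate}[(a)]
\item Four vertices of each special cycle form a red component. Every anchor is red and not loose.
\item Every other red component is an isolated vertex, a small tree, or a comb.
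\item No blue vertex is adjacent to both an isolated vertex and a leaf.
\end{enumerate}
\end{lem}

\begin{proof}
For a saturated set containing $R_0$, the first statement of (a) implies the second. To see this, move the blue vertex of a special cycle to any other position $x$ on the cycle. The set remains saturated, and no other red component changes. The outside neighbor of $x$ now has a blue neighbor, so it has no loose neighbor, by Lemma~\ref{loose}(b).

Thus $R_1$ satisfies (a) and (b). As long as some blue vertex $v$ is adjacent to an isolated vertex $w$ and a leaf $c$, add $v$. The set remains saturated, by (W1). By (a), the vertex $v$ is neither on nor adjacent to a special cycle, so (a) is preserved.

By Lemma~\ref{loose}(b), the third neighbor $c'$ of $v$ was red and not isolated. After the addition, $c$, $v$, and $c'$ are inner, so the other red neighbor of $c$ is a leaf, by Lemma~\ref{loose}(a). Hence $v$ has joined three different components: the vertex $w$, an edge containing $c$, and a tree containing $c'$. The new component is a tree. By Lemma~\ref{loose}(a), its inner vertices form a path, and this path ends with $c',v,c$. So the component is a comb, and (b) is preserved. When the process stops, (c) holds.
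\end{proof}

\section{Coloring}\label{sec:coloring}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $R$ from Lemma~\ref{final}. Let $W$ be the set of loose leaves; these are the leaves at $s_1,\dots,s_m$ in the combs. We use colors $1,2,3,4$ on $R\setminus W$, and colors $5,6,7$ on the blue vertices and on $W$. Along the way we may move the blue vertex of each special cycle to another position on that cycle.

We first turn $G-W$ into a plane graph $H$ by the following local changes.

\medskip\noindent\emph{Small trees.}
For each face, consider the maximal paths of the tree along that face. If such a path has three or four vertices, join its ends by a new edge drawn beside it in the face. If it has four vertices, contract the new edge. Now any two vertices at distance $2$ in the tree are adjacent. The identified pairs are disjoint, because the first two edges of a four-vertex path starting at a given leaf are determined, and they determine the face.

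\medskip\noindent\emph{Combs.}
Let $s_{m+2}$ be the leaf at $s_{m+1}$, and let $u$ be a leaf at $s_0$. Let $u'$ be the second leaf at $s_0$ if there is one, and let $u'=s_0$ otherwise. In $G-W$, only the four \emph{terminals} $u,u',s_{m+1},s_{m+2}$ have edges leaving the comb. Around the comb these edges form four consecutive groups, one for each terminal, and the groups of $u$ and $u'$ are next to each other. So we may replace the comb by an empty disk with the four terminals on its boundary. In the disk, draw $uu'$ and $s_{m+1}s_{m+2}$. If $m\ge2$, join $u$ to $s_{m+1}$ and $s_{m+2}$. If $m=1$, join $u$ to $s_2$ and contract this edge.

When $m=1$, we choose the names so that $u$ and $s_2$ are at distance $3$ in $G$. There are two choices, since either $s_0$ has two leaves or the comb can be read in reverse. If both failed, the path $s_0s_1s_2$ would lie on two $5$-cycles, contrary to Lemma~\ref{short}(b).

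\medskip\noindent\emph{Special cycles.}
All identifications have now been made, and they involve disjoint pairs of vertices at distance $3$ in $G$. Let $x_0\cdots x_4$ be a special cycle, which bounds a face, and let $y_i$ be the outside neighbor of $x_i$. Let $P_i=\{a_i,b_i\}$ consist of the other two neighbors of $y_i$ in the current graph. Choose the names so that the edges $y_0a_0,y_0b_0,y_1a_1,\dots,y_4b_4$ occur in this cyclic order.

No vertex lies in more than three of the pairs $P_i$. Indeed, an anchor is not isolated, so it has at most two blue neighbors. It can be identified with another vertex only in a comb, where $u$ has two blue neighbors and $s_2$ has one.

We claim that the indices can be shifted so that
\[
b_0\notin P_1\cap P_2\qquad\text{and}\qquad a_0\notin P_3\cap P_4.
\]
This is clear unless some vertex lies in three consecutive pairs. In that case we may assume, by symmetry, that $a_0\in P_4\cap P_0\cap P_1$. Then $a_0\notin P_3$. Also, the cycle $a_0y_0x_0x_1y_1$ separates $b_0$ from $y_2$, so $b_0\notin P_2$. This proves the claim.

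Let $j\in\{1,2\}$ be least with $b_0\notin P_j$, and let $k\in\{3,4\}$ be greatest with $a_0\notin P_k$. Erase all $x_i$ and $y_i$. This leaves an empty disk with $a_0,b_0,\dots,a_4,b_4$ in order around it, possibly with repetitions. In the disk, draw the five edges $a_ib_i$, join $b_0$ to both vertices of $P_j$, and join $a_0$ to both vertices of $P_k$. If $(j,k)=(1,4)$, also add a new vertex adjacent to all of $P_0\cup P_2$. None of these edges cross.

\medskip\noindent\emph{Other blue vertices.}
Delete each remaining blue vertex and make its red neighbors pairwise adjacent. There are at most three of them, so the graph stays plane.

\medskip
The resulting graph $H$ has no loops, since only disjoint pairs at distance $3$ were identified. By the Four Color Theorem, it has a proper coloring $\phi$ with colors $1,2,3,4$. This colors all of $R\setminus W$ except the special cycles and the nonterminal vertices of the combs. Any two colored vertices that are adjacent in $G^2$ are adjacent in $H$. It remains to extend $\phi$.

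\medskip\noindent\emph{Coloring the combs.}
A nonterminal vertex $s_i$ has no $G^2$-neighbor in $R\setminus W$ outside its comb. If $m=1$, then $\phi(s_2)=\phi(u)$ already. If $m\ge2$, put $\phi(s_2)=\phi(u)$, which is allowed because $u$ is adjacent in $H$ to the other three terminals. Next color $s_m,s_{m-1},\dots,s_3$ in this order. Each $s_i$ has to avoid only the colors of $s_{i+1}$, $s_{i+2}$, and $s_2$. Then color $s_1$, avoiding the colors of $u,u',s_2,s_3$. Finally, if $s_0\ne u'$, color $s_0$, avoiding the colors of $u,u',s_1,s_2$. Since $\phi(s_2)=\phi(u)$, at most three colors are excluded at each step.

\medskip\noindent\emph{Coloring the special cycles.}
The only $G^2$-neighbors of $x_i$ in $R$ outside its cycle are the two anchors adjacent to $y_i$. There is an index $h\notin\{0,j,k\}$ such that some color $\alpha\le4$ is missing from $P_0\cup P_h$. If $j=2$ take $h=1$, and if $k=3$ take $h=4$; in both cases $P_h$ meets $P_0$. Otherwise take $h=2$, and let $\alpha$ be the color of the new vertex.

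Give $x_j$ the color $\phi(b_0)$, give $x_k$ the color $\phi(a_0)$, give $x_h$ the color $\alpha$, and give $x_0$ the remaining color of $1,2,3,4$. These four colors are distinct, and each is missing from the corresponding pair $P_i$. From now on these four vertices are red and the fifth is blue. It is still true that every blue vertex has at most one blue neighbor. As no anchor is loose, nothing has changed within distance $2$ of a loose vertex.

\medskip\noindent\emph{Coloring the blue vertices.}
Let $B$ be the set of blue vertices. If $w$ is an isolated red vertex, then all other neighbors of its three neighbors are inner, by Lemmas~\ref{loose}(b) and~\ref{final}(c). So the three neighbors of $w$ form a triangle component of $G^2[B]$. If $v$ is any other blue vertex, then the closed neighborhood of each neighbor of $v$ contains at most one vertex of $B\setminus\{v\}$. Hence $G^2[B]$ is subcubic.

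Suppose that $G^2[B]$ contains $K_4$. Its six edges come from internally disjoint paths of length at most $2$ in $G$, which form a subdivision $F$ of $K_4$. The paths of length $1$ form a matching, so $F$ has at least four subdividing vertices. Each face of $F$ has length at most $6$, so an edge between two subdividing vertices would contradict Lemma~\ref{short}(a). Thus the third edge at each subdividing vertex leads to a vertex inside a face of $F$. By $(*)$, each face receives none or three of these edges, so two faces receive three each. But then the subdividing vertex on their common side sends its third edge into both faces, which is absurd. By Brooks' Theorem, $G^2[B]$ has a proper coloring with $5,6,7$.

\medskip\noindent\emph{Coloring the loose leaves.}
Let $w\in W$. Its red neighbor is inner, and so are the other two neighbors of that vertex. By Lemma~\ref{loose}(b), the only other vertices of $B\cup W$ within distance $2$ of $w$ are therefore its two blue neighbors. So one of $5,6,7$ is available for $w$.

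\medskip
We have colored $G^2$ with seven colors, contrary to the choice of $G$.
\end{proof}

\section{Future work}\label{sec:future}

Like Thomassen's proof, and unlike that of~\cite{HJT}, our proof depends on the Four Color Theorem. It is used once, for the graph $H$. A direct way to color these particular graphs would give a proof of Theorem~\ref{main} that relies on no computation at all.

Cranston and Kim~\cite{CK} asked whether Theorem~\ref{main} holds for list coloring. Our argument does not address this question, since it splits the colors into two fixed sets and identifies vertices.

\end{document}
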